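# Twist-three photon electroproduction off the pion beyond leading logarithms.

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the twist-three amplitude of deeply virtual Compton scattering on a spin-zero target at next-to-leading logarithmic accuracy. We show that QCD evolution does not preserve the Wandzura-Wilczek approximation. At two loops the antiquark-gluon-quark and three-gluon operators mix into total derivatives of twist-two operators, and we give the mixing kernel in closed form for all spins. We also derive the one-loop $\overline{\rm MS}$ coefficient functions of the quark, gluon and gluon-transversity distributions in this amplitude. Together these results fix the first correction to the amplitude whenever the three-parton correlations vanish at one scale. At large scales the lowest singlet three-parton moment is determined by the gravitational form factor of the target.

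## 1 Introduction.

Deeply virtual Compton scattering (DVCS) is the main source of information on generalized parton distributions (GPDs). Its amplitude with a longitudinal virtual photon is suppressed by only one power of $1/Q$. For a spin-zero target, Belitsky, Müller, Kirchner and Schäfer [1] showed at Born level that this amplitude generates new azimuthal harmonics through a single Compton form factor. Following [2], they split it into a Wandzura-Wilczek (WW) part, fixed by twist-two GPDs, and a three-parton part.

Kivel and Mankiewicz then computed the one-loop correction in the WW approximation for flavour non-singlet quarks [3]. Schoenleber and Szafron established factorization of the longitudinal amplitude to all orders [4]. Kinematic power corrections are known at tree level through twist six, and the underlying operator expansion is known for any conformal theory [5,6]. The twist-two amplitude is available at two loops [7]. Nevertheless, a recent analysis of helium-4 data still treats twist three at tree level [8].

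At next-to-leading logarithmic (NLL) accuracy one needs two-loop evolution as well as one-loop coefficient functions. In forward scattering, Lorentz invariance keeps the WW and three-parton parts separate to all orders. In off-forward kinematics it does not, because total derivatives of twist-two operators have the same quantum numbers as three-parton operators. At one loop there is no mixing [2]. We find that there is mixing at two loops, and we compute it. To our knowledge neither this kernel nor the gluon coefficient functions below have been published.

Section 2 defines the operators and recalls the Born amplitude. Section 3 derives the two-loop kernel, Eqs. (13)–(15). Section 4 derives the amplitude, Eqs. (23) and (24), and checks it in two independent ways. Section 5 solves the evolution equation and discusses the lowest moment.

## 2 Twist-three amplitude and GPDs.

Consider $\gamma^*(q_1)\pi(P_1)\to\gamma(q_2)\pi(P_2)$ with massless quarks. Put $P=P_1+P_2$, $p=P_1-P_2$, $t=p^2$ and $a_s=\alpha_s/4\pi$. We use the frame of [5], in which the photon momenta span the longitudinal plane. Plus components are projections on $n\propto q_2$, normalized by $p^+=1$, so that $P^+=1/\xi$. Transverse vectors are written as complex numbers, $k=k^1+ik^2$ and $\bar k=k^1-ik^2$. For a momentum fraction, $\bar u=1-u$.

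Let $T^{\mu\nu}=-g_\perp^{\mu\nu}{\cal H}+\dots$ be the Compton tensor, with $\mu$ the index of the virtual photon. Let $\bar n$ be the second light-like vector, $n\cdot\bar n=1$. The twist-three amplitude is

$${\cal A}=\bar n_\mu\,(T^{\mu1}+iT^{\mu2}).\tag{1}$$

If photon helicity flip is dropped, the form factor of [1] is ${\cal H}^{\rm eff}=2{\cal H}/(1+\xi)-2{\cal A}/(\xi P_\perp)$. The general conversion to cross sections is given in [5].

We work in the gauge $A^+=0$, with covariant derivative $\partial-igA$. Each field is labelled by its weight $h$ under transverse rotations. The good quark components have $h=\pm\frac12$, with $\bar\Psi\gamma^+\Psi=\chi_+^\dagger\chi_-+\chi_-^\dagger\chi_+$. The gluon field $F=i(G^{+1}+iG^{+2})=xA$ has $h=1$, and $\bar F=x\bar A$ has $h=-1$. The C-even distributions are the matrix elements of

$$\begin{aligned}
\varphi_q(u)&:\quad \chi_+^\dagger(u)\chi_-(\bar u)-\chi_-^\dagger(\bar u)\chi_+(u),\\
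\varphi_g(u)&:\quad -F^a(u)\bar F^a(\bar u),\qquad\qquad \varphi_T(u):\quad -F^a(u)F^a(\bar u),\\
\Sigma(x_1,x_2,x_3)&:\quad g\,\big[\chi_+^\dagger(x_1)F(x_3)\chi_-(x_2)+\chi_-^\dagger(x_2)F(x_3)\chi_+(x_1)\big],\\
G(x_1,x_2,x_3)&:\quad -ig f^{abc}F^a(x_1)F^b(x_2)\bar F^c(x_3).
\end{aligned}\tag{2}$$

The arguments are incoming momentum fractions and add up to one. We write $O[f]$ for the operator with matrix element $\int du\,f\varphi$, and $S[r]$ for a three-parton operator with test function $r$. Polynomial test functions give local operators.

For the pion, with $u=(\xi-x)/2\xi$,
$$\varphi_q=H^q(x)-H^q(-x),\qquad \varphi_g=H^g/2\xi,\qquad \varphi_T=P_\perp^2H_T .$$
The last relation defines the gluon transversity $H_T$. The function $\varphi_q$ is odd under $u\leftrightarrow\bar u$, and the other two are even. The sign $\simeq$ will mean equality up to terms that drop out by this symmetry.

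The kinematic twist-three operators are obtained by tilting $n$. Let $D$ be the Lorentz generator with $Dv^+=v$ and $D\bar v=2v^-$, and let $\bar D$ be its mirror image. The form factors of good fields are monomials in the spinor products $\langle nk\rangle$ and $[kn]$. Hence, on a test function multiplying the fields $\chi$ and $A$,

$$\bar D=\sum_j\bar k_j\Big(\frac{\partial}{\partial x_j}+\frac{\tau_j}{x_j}\Big),\qquad \tau=1,\,0,\,1,\,-1\quad\text{for}\quad h=\tfrac12,\,-\tfrac12,\,1,\,-1 .\tag{3}$$

The generator $D$ follows by $\bar k\to k$ and $h\to-h$. On pion matrix elements, at fixed $u$,

$$D\varphi_{q,g}=-P_\perp\xi^2\partial_\xi\varphi_{q,g},\qquad \bar D\varphi_T=-P_\perp\big(|P_\perp|^2\xi^2\partial_\xi+4t/\xi\big)H_T .\tag{4}$$

These three functions, together with $\Sigma$ and $G$, form a basis at twist three. The WW approximation is $\Sigma=G=0$.

Let ${\bf C}$ act on the Gegenbauer test polynomial of spin $N$ with eigenvalue $N(N+1)$ for $q$ and $g$, and $(N-1)(N+2)$ for $T$. For quarks, ${\bf C}f=-(u\bar uf)''$. Define $\psi=(\psi_q,\psi_g,\psi_T)$ by

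$$\int du\,f\psi=\int du\,({\bf C}^{-1}f)\,D\varphi,\qquad {\bf C}^{-1}f=\int_0^1\!d\alpha\int_0^{\bar\alpha}\!d\beta\;\varpi\,f(\bar\alpha u+\beta\bar u),\tag{5}$$

with $\bar D$ in place of $D$ for $T$. The weights are $\varpi=1$, $\bar\alpha\bar\beta-\alpha\beta$ and $\bar\alpha\bar\beta+\alpha\beta$, respectively.

The Born twist-two amplitude is $\sum e_q^2\,O_q[1/u]$. The Born amplitude ${\cal A}$ follows on replacing the field with $h=-\frac12$ by its bad component [2], which multiplies it by $(k+gA)/x$. The resulting test function is $k_2/(x_1x_2)$ for two partons and $gA/(x_1\bar x_1)$ for three. The corresponding test functions of $DO_q[f]$ are

$$-\frac{k_2}{\bar u}(\bar uf)'\qquad\text{and}\qquad gA\Big[\frac{f(x_1)-f(x_1+x_3)}{x_3}+\frac{f(x_1)}{\bar x_1}\Big].$$

The two-parton terms agree for $f=-\ln u/\bar u$, which satisfies ${\bf C}f=1/u$. Subtracting the three-parton terms gives

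$${\cal A}^{(0)}=\sum_qe_q^2\Big\{\int du\,\frac{\psi_q}{u}+\int dx_1dx_2\;s\,\Sigma\Big\},\tag{6}$$

$$s=\frac{f(x_1+x_3)-f(x_1)-x_3f'(x_1)}{x_3^2},\qquad f(u)=-\frac{\ln u}{\bar u}.\tag{7}$$

This is the result of [1] in the present notation.

## 3 Two-loop evolution of three-parton GPDs.

The one-loop matrix element of $S$ between the vacuum and two on-shell partons vanishes. In every graph two of the three fields merge into one external parton. By dimension, the result is linear in the transverse momentum of that parton. This is impossible, because the product of the two fields is invariant under transverse boosts. Mixing with $DO$ therefore starts at order $a_s^2$.

To find it we adapt a method that Braun, Chetyrkin and Manashov used for twist-two operators [9], which builds on [10]. In $4-2\epsilon$ dimensions at the critical coupling, QCD is conformal. Its $\overline{\rm MS}$ anomalous dimensions are the same functions of $a_s$ as in four dimensions. There one can write

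$$S=S_*+(\text{descendants of twist-two operators}),$$

where $S_*$ belongs to other conformal families. The operators $S_*$ mix only among themselves, and their two-point functions with twist-two operators vanish. The second property determines the descendant part at order $a_s$. The first then gives the kernel at order $a_s^2$.

For time-like $p$ with $p_\perp=0$, define the spectral density

$$(O_1,O_2)=\sum_X(2\pi)^4\delta^4(p-p_X)\,\langle0|O_1|X\rangle^*\langle0|O_2|X\rangle .$$

The generators $D$ and $\bar D$ differ from rest-frame rotations by transverse boosts, which annihilate $O$ and $S$. Rotational invariance thus gives

$$(DO',S)=-(O',\bar DS).\tag{8}$$

The two-parton phase space is $du/8\pi$, with $|k|^2=u\bar u\,p^2$. Using (3) and integrating by parts, one finds at leading order

$$(DO',DO[\phi])=p^2\,(O',O[{\bf C}\phi]).\tag{9}$$

For quarks, for example, this is the identity $\int u^2[(\bar u\phi)']^2=-\int u\bar u\,\phi\,(u\bar u\phi)''$. If the descendant part of $S$ is $DO[\phi]$, orthogonality requires

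$$p^2(O',O[{\bf C}\phi])=-(O',\bar DS)\qquad\text{for all } O'.$$

The transversity part is fixed by the mirror image of this condition.

Only three-parton states contribute to the right-hand side at order $a_s$. The operator $O'$ is bilinear in good fields, so two partons $i,j$ must merge into one of its fields. Put $X=x_i+x_j$, $z=x_i/X$ and $v=k_i/x_i-k_j/x_j$. The light-cone field equations at first order in $g$ give the standard splitting amplitudes

$$\Phi_h\supset\frac gv\,\frac{X z^{|h|-h}}{x_ix_j}\;A^c_j\,T^c\,\Phi_{h,i},\qquad\quad \bar A^c\supset\frac gv\,\frac{\chi^\dagger t^c\chi}{Xx_i},\tag{10}$$

together with their mirror images. Here $\Phi_h$ stands for $\chi_\pm$, $\chi^\dagger_\pm$, $A$ or $\bar A$, and $T^c$ is its colour generator. In the second formula $i$ is the field with $h=+\frac12$. We write both amplitudes as $g\kappa/v$ times a colour matrix.

The three-parton phase space is $p^2dx_1dx_2/128\pi^3$ times a normalized measure on the transverse momenta. This measure is invariant under separate phase rotations of $v$ and of the total transverse momentum of the pair. Therefore

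$$\langle\bar k_i/\bar v\rangle=-\langle\bar k_j/\bar v\rangle=x_ix_j/X,$$

and the spectator term of (3) averages to zero. The squared one-particle form factors are $w=2x$ for $\chi$ and $w=2$ for $A$.

All integrals are finite, so they can be taken at $\epsilon=0$, and evanescent operators do not enter. We now integrate the derivatives in (3) by parts. Each pair then contributes to the three-parton distribution the factor

$$a_s\Big(\partial_i-\partial_j-\frac{\tau_i}{x_i}+\frac{\tau_j}{x_j}\Big)\rho,\qquad \rho=\frac{w_iw_j}{w(X)}\,\frac{x_ix_j}{X}\,\kappa ,\tag{11}$$

times the colour matrix and the function $\psi$ of the merged field and the spectator. There are no boundary terms: $\rho$ vanishes with a quark fraction, and the test function vanishes with a gluon fraction because $F=xA$.

For the two amplitudes in (10), $\rho=2z^{2-|h|-h}$ and $\rho=2x_ix_j^2/X^2$. Converting from $A$ to $F$, the factors (11) become $a_s$ times

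$$b_h(z)=2z^{|h|-h}(1-2h\bar z)\qquad\text{and}\qquad -4z\bar z/X .\tag{12}$$

Summing over the pairs, the descendant part of ${\bf S}=(\Sigma,G)$ is $a_sB\psi$, with the following components.

- Antiquark-gluon-quark distribution.

$$(B\psi)_\Sigma=C_F\Big[b_{-1/2}\Big(\frac{x_2}{\bar x_1}\Big)\psi_q(x_1)-b_{1/2}\Big(\frac{x_1}{\bar x_2}\Big)\psi_q(\bar x_2)\Big]+8T_F\frac{x_1x_2}{\bar x_3^3}\,(\psi_g+\psi_T)(x_3).\tag{13}$$

- Three-gluon distribution.

$$\begin{aligned}(B\psi)_G=C_A\Big[&-b_1\Big(\frac{x_1}{\bar x_3}\Big)\psi_g(\bar x_3)+b_{-1}\Big(\frac{x_3}{\bar x_1}\Big)\psi_g(x_1)-b_{-1}\Big(\frac{x_3}{\bar x_2}\Big)\psi_g(x_2)\\&+b_{-1}\Big(\frac{x_1}{\bar x_2}\Big)\psi_T(x_2)-b_{-1}\Big(\frac{x_2}{\bar x_1}\Big)\psi_T(x_1)\Big].\end{aligned}\tag{14}$$

Each term acts on test functions through $X\int_0^1dz$ at fixed $X$, and maps polynomials to polynomials. Equations (13) and (14) are therefore operator relations. They hold in GPD kinematics, where $X$ can have either sign. They also hold for targets with spin, where the axial GPDs supply the parts of $\psi_q$ and $\psi_g$ with the opposite symmetry.

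Let $\gamma$ and $\Gamma$ be the known one-loop twist-two and three-parton kernels [11]. Since $\gamma$ commutes with $D$ and ${\bf C}$, we have $d\psi/d\ln\mu^2=-a_s\gamma\psi+O(a_s^2)$. At the critical point $a_s$ does not run, and ${\bf S}-a_sB\psi$ must obey a closed equation. This fixes the $\epsilon$-independent two-loop term:

$$\boxed{\;\frac{d{\bf S}}{d\ln\mu^2}=-a_s\Gamma\,{\bf S}+a_s^2\,(\Gamma B-B\gamma)\,\psi+O(a_s^2{\bf S},\,a_s^3\psi).\;}\tag{15}$$

Equation (15) holds in four-dimensional QCD with running coupling. Section 5 shows that the source term is not zero.

## 4 One-loop coefficient functions.

The one-loop coefficient functions contain no gluon self-energy, so they do not depend on the number of electrically neutral flavours. We choose this number so that $\beta_0=0$ and use four-dimensional conformal symmetry. The general framework is that of [6,12]. We need only one Ward identity, which we derive directly.

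Place the current with index $\mu$ at the origin. Give the other photon the incoming momentum $q=-q_2$, at first with $q^2\ne0$, and put $V^\nu=\bar n_\mu T^{\mu\nu}$. The transverse special conformal generator $K$ annihilates the current at the origin. Its actions on the second photon and on the operators in the expansion of $V$ must therefore cancel.

Take a twist-two primary $O_N$ of weight $h$ and dimension $N+2+2\gamma_N$. It contributes $c_N(p^+)^{-N}O_N$ to the transverse amplitude, with $c_N\propto(p^+)^{-\gamma_N}$ at $q^2=0$. For $h=0$ it also contributes to the amplitude with two longitudinal photons, through

$$V^\nu=\big(q^\nu-q^2p^\nu/p\!\cdot\!q\big)\,W_N\,(p^+)^{-N}O_N .$$

To first order in transverse momenta, Lorentz covariance gives

$$V_\perp=(p^+)^{-N}\Big[q_\perp W_N+\frac{p_\perp}{p^+}c_N+c_N^{(3)}\Big(D-(N-h)\frac{p_\perp}{p^+}\Big)\Big]O_N+O(q^2W_N).\tag{16}$$

Only $c_N^{(3)}$ is unknown. The operators $S_*$ are annihilated by $K$ and play no role here.

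Let $M$ be the transverse boost and $K_c$ the collinear special conformal generator. The conformal algebra gives

$$[K,p^+]=M,\qquad[M,p_\perp]=p^+,\qquad[K,D]=K_c,$$
$$Kp_\perp O_N=(N+2+2\gamma_N+h)O_N,\qquad MDO_N=(N-h)O_N .$$

The generators $K$, $M$ and $K_c$ annihilate $O_N$. Acting on the second and third terms of (16), $K$ thus produces $(p^+)^{-N-1}O_N$ times

$$(1+h+\gamma_N)\,c_N-(N-h)(N+1+h+2\gamma_N)\,c_N^{(3)} .\tag{17}$$

On the photon the generator acts as

$$K^iV^j=\big[-2(1+q\cdot\partial)\partial^i+q^i\partial^2\big]V^j+2g^{ij}\,\partial\!\cdot\!V-2\partial^jV^i .$$

In this normalization (17) carries a factor $-2g^{ij}$. For the longitudinal structure above,
$$\partial\cdot V=\big(2+q\cdot\partial-2q^2\,\partial/\partial q^2\big)W_N,$$
where $\partial/\partial q^2$ is taken at fixed $p\cdot q$. At $q_\perp=0$ the photon term is therefore $-4g^{ij}q^2\partial W_N/\partial q^2$. Taking $q^2\to0$, we obtain

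$$(N-h)(N+1+h+2\gamma_N)\,c_N^{(3)}=(1+h+\gamma_N)\,c_N+2\lim_{q^2\to0}q^2\frac{\partial W_N}{\partial q^2}.\tag{18}$$

The last term survives because $W_N$ grows like $\ln q^2$. The collinear conformal expansion [12] gives $c_N^{\rm Born}=I_N$ and, at order $a_s$, $W_N=\frac12c_L(N)I_{N+1}$. Here

$$I_k=\frac{\Gamma(2N+2)}{\Gamma(N+1)^2}\int_0^1dv\,(v\bar v)^N\Big[\frac{-2p\cdot q}{(q+vp)^2}\Big]^k,\tag{19}$$

and $c_L$ is the forward coefficient of $F_L$. It equals $4a_sC_F/(N+1)$ for quarks and $16a_sT_F/[(N+1)(N+2)]$ per flavour for gluons. The region $v\to0$ shows that the last term of (18) equals $(N+1)c_L\,c_N^{\rm Born}$.

In the normalization (2), a forward gluon coefficient $c(N)$ maps the quark test polynomial $\phi$ to $-c\,\phi'/(N-1)$. The last term of (18) thus corresponds to $a_s$ times the test functions

$$\ell_q=\frac{4C_F}{u},\qquad \ell_g=-16T_F\,\partial_u({\bf C}-2)^{-1}\frac1u\simeq\frac{8T_F}{u\bar u}.$$

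For the transversity operators, $h=-2$ in (18) applies to the mirror amplitude. At lowest order it gives $(N-1)(N+2)c_N^{(3)}=-c_N$.

We now pass to $\overline{\rm MS}$ operators. For $h=0$, the factor $N(N+1+2\gamma_N)$ is the eigenvalue of $-p^+K_c$ on $(p^+)^{-N}O_N$. The one-loop generator is known [10]. On quark test functions it reads

$$-p^+K_c\,\phi={\bf C}\phi-a_s\hat\gamma\big[(\bar u-u)\phi'-2\phi\big]-a_s\hat\Delta\,\phi',$$

where

$$\begin{aligned}
\hat\gamma_{qq}\phi&=2C_F\Big\{\int_0^1d\alpha\,\frac{\bar\alpha}{\alpha}\big[2\phi(u)-\phi(\bar\alpha u)-\phi(u+\alpha\bar u)\big]-{\bf C}^{-1}\phi+\tfrac12\phi\Big\},\\
\hat\gamma_{qg}\phi&=4T_F\,\partial_u\big[2({\bf C}-2)^{-1}-{\bf C}^{-1}\big]\phi,\\
\hat\Delta\phi&=-2C_F\int_0^1d\alpha\Big(\frac{\bar\alpha}\alpha+\ln\alpha\Big)\big[\phi(\bar\alpha u)-\phi(u+\alpha\bar u)\big].
\end{aligned}$$

The operator $\hat\Delta$ has no quark-gluon entry.

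Expand (18) around the Born solution $f$, and define
$$\omega=\frac1u+(\bar u-u)f'-2f=\frac{\ln u+\bar u}{\bar u^2}.$$
Equation (18) refers to the basis containing $S_*=S-a_sB\psi$. To return to $S$ we subtract $\sigma$, defined by $\int s\,(B\psi)_\Sigma=\int du\,[\sigma_q\psi_q+\sigma_g(\psi_g+\psi_T)]$. The one-loop coefficients of $\psi$ are then

$$\begin{aligned}
K_q&=C_q+\ell_q+\hat\gamma_{qq}\omega+\hat\Delta f'-\sigma_q,\\
K_g&=C_g+\ell_g+\hat\gamma_{qg}\omega-\sigma_g,\\
K_T&=-C_T-\sigma_g .
\end{aligned}\tag{20}$$

Here $C_q$ and $C_g$ are the one-loop coefficients of $\varphi_q$ and $\varphi_g$ in ${\cal H}$ [7,12]. The function $C_T$ is the coefficient of $\varphi_T$ in $\frac12(T^{11}-T^{22})+iT^{12}$ [13]. With $L=\ln(\mu^2/Q^2)$,

$$\begin{aligned}
C_q&\simeq C_F\Big[\frac{\ln^2u-9-(3+2\ln u)L}{u}-\frac{3\ln u}{\bar u}\Big],\\
C_g&\simeq \frac{2T_F\ln u}{\bar u^2}\Big[\frac{2(1+u)}{u}-\ln u+2L\Big],\qquad C_T=-\frac{2T_F}{u\bar u}.
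\end{aligned}\tag{21}$$

The remaining integrals follow by partial fractions. For odd $\phi$ one also uses $\partial_u({\bf C}-2)^{-1}\phi=-(u\bar u)^{-2}\int_0^udy\,y\bar y\,\phi$. With $\Lambda={\rm Li}_2(\bar u)$ and $\zeta_2=\pi^2/6$,

$$\begin{aligned}
\hat\gamma_{qq}\omega&=2C_F\Big[\frac{\Lambda}{u\bar u^2}-\frac{\zeta_2}{u}-\frac{\ln^2u}{2\bar u^2}+\frac{u\ln u}{\bar u^2}-\frac32\omega\Big],\\
\hat\Delta f'&=-2C_F\,\frac{\Lambda+\ln u}{u\bar u^2},\\
\sigma_q&=-2C_F\Big[\frac{\Lambda+\ln u}{u\bar u^2}+\frac{\ln^2u}{2\bar u^2}+\frac1{2u}+\frac\omega2\Big],\\
\hat\gamma_{qg}\omega&\simeq4T_F\Big[\omega(u)\omega(\bar u)+\frac{\ln u-1}{u\bar u}+\frac{2\Lambda+\ln u\ln\bar u}{\bar u^2}\Big],\\
\sigma_g&\simeq4T_F\Big[\frac1{u^2\bar u}-\frac{\ln\bar u}{u^3}+\frac{(u-2\bar u)\ln u}{u^2\bar u^2}+\frac{2(\Lambda-\zeta_2)}{u^3}\Big].
\end{aligned}\tag{22}$$

Collecting terms, the twist-three amplitude is

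$$\boxed{\;{\cal A}=\sum_qe_q^2\Big\{\int du\Big[\Big(\frac1u+a_sK_q\Big)\psi_q+a_sK_g\psi_g+a_sK_T\psi_T\Big]+\int dx_1dx_2\,s\,\Sigma\Big\}\;}\tag{23}$$

up to terms of order $a_s^2\psi$ and $a_s{\bf S}$, with

$$\begin{aligned}
K_q&\simeq C_F\Big[\frac{\ln^2u-2-2\zeta_2-(3+2\ln u)L}{u}-\frac{5\ln u}{\bar u}+\frac{2\Lambda}{u\bar u^2}\Big],\\
K_g&\simeq C_g+4T_F\Big[\omega(u)\omega(\bar u)+\frac{1+\ln u}{u\bar u}+\frac{2\Lambda+\ln u\ln\bar u}{\bar u^2}\Big]-\sigma_g,\\
K_T&\simeq\frac{2T_F}{u\bar u}-\sigma_g .
\end{aligned}\tag{24}$$

Outside $0<u<1$ these functions are continued by $\xi\to\xi-i0$. At $u=0$ and $u=1$ they have at most simple poles times logarithms, as at twist two. This agrees with the factorization theorem of [4].

We have made two checks, neither of which enters the derivation.

- Comparison with the diagram calculation of [3].

Ref. [3] gives the coefficient of the two-quark twist-three operator with one bad component. We fix the overall sign of its one-loop term by the evolution logarithm. In our variables it is

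$$C=\frac1u\Big\{1+a_sC_F\Big[\ln^2u-2\ln u+\Big(4-\frac{\bar u}{u}\Big)\ln\bar u-5-(1+2\ln u)L\Big]\Big\}.$$

By Section 2, the tree-level WW relation turns $C$ into the coefficient $(u^2C)'/u$ of $\psi_q$. This reproduces $K_q$ except for the term

$$\frac{2C_F}{u}\Big(\frac{\Lambda}{\bar u^2}-\zeta_2\Big).\tag{25}$$

The difference is a finite correction to the WW relation between renormalized operators. In $4-2\epsilon$ dimensions, the operator identity behind (6) contains one more term. In it $k_2$ is replaced by its extra-dimensional part, and the test function is $c=-f'$. For $y<u$ its one-gluon exchange graph is

$$-a_sC_F\int dy\,\frac{c(y)\,y^2\bar y}{u(u-y)^2}\int\frac{dl^2}{l^2l'^2}\Big[\frac uy\,\sigma^j{\sf l}'+{\sf l}'\sigma^j\Big](-\sigma^+\hat{\sf l})\Big[\frac{\bar u}{\bar y}\,{\sf l}''\sigma^j+\sigma^j{\sf l}''\Big].$$

Here $\sigma^j$ are transverse Dirac matrices, ${\sf l}=\sigma^jl^j$, $l'=l-yk_1/u$ and $l''=l-\bar yk_1/\bar u$. The hat denotes the extra-dimensional part, and the ultraviolet region gives $\int dl^2\,\hat l^2/l^4=-1$. Adding the region $y>u$ and the charge-conjugate operator, we obtain the test function $a_sk_2e(u)$, where

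$$\frac{e(u)}{C_F}=\frac{1+u}{u^2\bar u}\Big[\int_{\bar u}^1\!\bar y^2c-\int_0^u\!y^2c\Big]+\frac1{\bar u^2}\Big[\int_0^{\bar u}\!y(2-y)c-\int_u^1\!(1-y^2)c\Big].\tag{26}$$

Its coefficient of $\psi_q$ is $(u^2\bar ue)'/u$, which equals (25) exactly. This tests the quark terms of (13) and all terms of (18) for every $N$. It also shows that (25) must be added when the result of [3] is evaluated with $\overline{\rm MS}$ twist-two GPDs.

- Equal-helicity amplitude.

The amplitude for $\gamma^*\to\gamma gg$ with three equal helicities has no unitarity cuts, so it must be rational. At twist three it is the sum of the $K_T$ term and the finite one-loop two-gluon form factor of $DO_q[f]$.

The quark loop gives $O_q[f]$ the form factor $-A^aA^a\,a_s(\bar k/k)R(u)$, with $R=4T_F\,{\bf C}^{-1}[uf]$ and the quark operator ${\bf C}$. Applying $D$ adds $-R''$ to the coefficient of $\psi_T$. One finds

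$$R''=4T_F\Big[\frac2{u^3}\int_0^uy^2f+\frac2{\bar u^3}\int_u^1y\bar yf-\frac f{\bar u}\Big]\simeq K_T .$$

All logarithms and dilogarithms cancel, as required. This tests the gluon term of (13).

## 5 Scale dependence of the WW approximation.

In four dimensions $da_s/d\ln\mu^2=-\beta_0a_s^2$. By (15), ${\bf S}_*={\bf S}-a_sB\psi$ then obeys

$$\frac{d{\bf S}_*}{d\ln\mu^2}=-a_s\Gamma\,{\bf S}_*+\beta_0a_s^2B\psi .$$

Impose the WW approximation at a scale $\mu_0$, and let $U$ be the one-loop three-parton evolution operator. The solution is

$${\bf S}(\mu)=a_s(\mu)B\psi(\mu)-a_s(\mu_0)\,U(\mu,\mu_0)B\psi(\mu_0)+\beta_0\!\int_{\mu_0^2}^{\mu^2}\!\frac{d\nu^2}{\nu^2}\,a_s^2(\nu)\,U(\mu,\nu)B\psi(\nu).\tag{27}$$

This is of order $a_s$, the same order as the one-loop coefficient functions. The terms omitted in (15) and (23) are then of higher order. Equations (23), (24) and (27), with the known two-loop evolution of $\varphi$ [14], therefore give the complete NLL amplitude.

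As an example take the lowest moment,
$$\Sigma_0=\int\Sigma=i\,\langle\bar\Psi\gamma^+g(G^{+1}+iG^{+2})\Psi\rangle .$$
Let $\theta_q=\frac12\int(1-2u)\varphi_q$ and $\theta_g=\int\varphi_g$ be the $++$ components of the quark and gluon energy-momentum tensors, and let $\theta_T=\int\varphi_T$. For one flavour, (13) gives

$$(B\psi)_0=\frac{7C_F}{18}\,D\theta_q+\frac{2T_F}{9}\,D\theta_g+\frac{T_F}{3}\,\bar D\theta_T .\tag{28}$$

The singlet anomalous dimension of $\Sigma_0$ is $\Gamma_0=3C_A-\frac13C_F+\frac23n_f$, and the last term is absent for non-singlets [15]. At twist two,
$$\frac{d\theta_q}{d\ln\mu^2}=-\frac{d\theta_g}{d\ln\mu^2}=-a_s\Big(\frac83C_F\theta_q-\frac23n_f\theta_g\Big),$$
and $\theta_T$ has anomalous dimension $6C_A-\beta_0$. For the flavour sum with three colours, (15) becomes

$$\frac{d\Sigma_0}{d\ln\mu^2}=-a_s\Big(\frac{77}9+\frac{2n_f}3\Big)\Sigma_0+\frac{a_s^2}{27}\Big[(70+20n_f)\,D\theta_q+35n_f\,D\theta_g+7n_f\,\bar D\theta_T\Big].\tag{29}$$

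The $n_f^2$ terms have cancelled between $\Gamma B$ and $B\gamma$. They must, since no irreducible two-loop graph has two quark loops.

The non-singlet source is $\frac76C_F(C_A-C_F)\,a_s^2D\theta_q=\frac{70}{27}a_s^2D\theta_q$. For $n_f=3$ and WW input it generates

$$\Sigma_0(\mu)=\frac{35}{54}\,a_s(\mu)\,D\theta_q(\mu)\Big[\Big(\frac{a_s(\mu_0)}{a_s(\mu)}\Big)^{4/9}-1\Big].\tag{30}$$

In the singlet case with $n_f=3$, any initial value decays as $a_s^{95/81}$, so the radiative term eventually dominates. In that limit $\theta_q:\theta_g\to9:16$ and $\theta_T\to0$. The source in (29) tends to $\frac{38}9a_s^2D(\theta_q+\theta_g)$, and $\Gamma_0-\beta_0=\frac{14}9$. Write the matrix element of the total energy-momentum tensor as $\frac12A(t)P^\mu P^\nu+\dots$, with $A(0)=1$. Then

$$\Sigma_0\;\longrightarrow\;\frac{19}{7}\,a_s(\mu)\,\frac{P_\perp}{\xi}\,A(t),\qquad\mu\to\infty,\tag{31}$$

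whatever the three-parton input.

## 6 Conclusions.

We have extended the twist-three analysis of DVCS on a spin-zero target to NLL accuracy. The main findings are these.

- The WW approximation for GPDs holds at one scale only. Two-loop evolution generates antiquark-gluon-quark and three-gluon correlations with the kernel $\Gamma B-B\gamma$, where $B$ is given by (13) and (14) for all spins.

- The one-loop coefficient functions of the quark, gluon and gluon-transversity GPDs in the longitudinal amplitude are given by (24). They are no more singular than at twist two.

- The known non-singlet one-loop result is reproduced once the finite correction (25) to the WW relation is included.

- For WW input, the generated three-parton term is of the same order as the one-loop coefficient functions, so an NLL analysis needs both.

- At large scales the lowest singlet three-parton moment is fixed by the gravitational form factor.

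We have not computed the one-loop coefficient functions of the three-parton distributions or their two-loop diagonal kernel. These are needed at NLL only if the three-parton input is itself of order one.
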